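# A short proof of the Haworth–Power uniqueness theorem for AF diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haworth and Power proved that standard masas arising from a functorial family of regular maps are unique up to approximately inner automorphism. We give a half-page proof whose only input is that the masas of a finite-dimensional C\*-algebra are unitarily conjugate. We also recover their converse and their theorems on norm-closed limits. Finally, we show that both masas must arise from the given family: we construct two standard masas of one limit algebra that are not conjugate by any star-extendible automorphism.

## 1. Introduction

### Definitions

A *map* is a star-extendible homomorphism, identified with its extension to the generated C\*-algebra. It need not be unital or injective. Isomorphisms and automorphisms are also star-extendible. We write $\Delta(X)=X\cap X^*$.

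A *digraph algebra* is a subalgebra $X$ of a finite-dimensional C\*-algebra $C^*(X)$ that contains a masa of $C^*(X)$. A *masa of $X$* is a masa $C$ of $\Delta(X)$. It is the diagonal of a system of matrix units $e_{ij}$ for $C^*(X)$, and some of these span $X$.

A map $\phi:X\to Y$ is *regular* if it is an orthogonal sum of maps $\phi_r:X\to Y$ that send rank-one projections to projections of rank at most one. It is *standard* for masas $C\subseteq X$ and $D\subseteq Y$ if every $\phi(e_{ij})$ normalises $D$. Equivalently, it preserves normalising partial isometries. In that case $\phi(C)\subseteq D$. Both classes of maps are closed under composition.

Given $C$, a map is regular exactly when it is standard for some $D$. If it is regular, take any $D$ containing the projections $\phi_r(e_{ii})$. If it is standard, cut it by the projections $\sum_i\phi(e_{ij})p\,\phi(e_{ji})$, where $p\le\phi(e_{jj})$ is an atom of $D$.

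A *system* is a sequence $A_1\to A_2\to\cdots$ of regular maps. Write $A$ for its algebraic limit and $\overline A$ for the completion. Choose masas $C_n\subseteq A_n$ successively so that the connecting maps are standard. Their limit $C$, or its closure $\overline C$, is a *standard masa* of the system. If the connecting maps belong to a family $\mathcal F$, we speak of an *$\mathcal F$-system* and an *$\mathcal F$-masa*.

A *ladder* between two systems is a sequence of maps, called *rungs*,
$$A_{n_1}\to B_{m_1}\to A_{n_2}\to B_{m_2}\to\cdots$$
with strictly increasing sequences $(n_k)$ and $(m_k)$. It *commutes* if any two consecutive rungs compose to the connecting map. By finite dimensionality, every isomorphism $A\to B$ is induced by a commuting ladder.

The family $\mathcal F$ is *functorial* if, in every commuting ladder between $\mathcal F$-systems, each rung begins an odd-length string of rungs whose composite lies in $\mathcal F$. It is *saturated* if it contains every regular map from the domain of any member to the codomain of any member.

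An automorphism of a limit algebra is *approximately inner* if it is a pointwise norm limit of automorphisms $\operatorname{Ad}u$, with $u$ a unitary in the unitisation of the diagonal $\Delta$. It is *locally inner* if it equals some such $\operatorname{Ad}u$ on each finite set. Each class is a group.

### The theorem

**Theorem 1** (Haworth–Power [HP, Theorems 3.2, 3.7 and 3.3]). *Let $\mathcal F$ be a family of regular maps between digraph algebras.*

*(a) Suppose $\mathcal F$ is functorial. Let $\Phi:A\to B$ be an isomorphism between algebraic limits of $\mathcal F$-systems, and let $C,D$ be standard masas of these systems. Then $\gamma\Phi(C)=D$ for some locally inner automorphism $\gamma$ of $B$. In particular, any two $\mathcal F$-masas of $A$ are conjugate by an approximately inner automorphism.*

*(b) Conversely, suppose $\mathcal F$ is saturated and any two $\mathcal F$-masas of any algebraic limit are conjugate by an approximately inner automorphism. Then $\mathcal F$ is functorial.*

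Part (a) is the main theorem of [HP].

### Previous work and what is new

The self-adjoint case is due to Krieger [K], with a direct proof in [P1]. Donsig and Power proved uniqueness for a *fixed* system (see [HP, §1]). They also showed that approximately inner conjugacy can fail for different systems [DP]. Power introduced functoriality in [P2].

The only earlier proof of Theorem 1 that I know is the one in [HP]. It uses the Krull–Schmidt uniqueness of multiplicity-one decompositions and a rank-matching lemma to replace intertwining unitaries by normalising ones. It then straightens commuting triangles, and rebuilds the ladder by a two-sided induction with two sequences of unitaries.

The proof in Section 2 needs none of those steps. It rests on two observations.

* The ladder need not be corrected. It is itself a system, and any standard masa for it is standard for subsystems of both given systems.
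* Extending a masa by one step amounts to choosing a masa in a finite-dimensional relative commutant. This adapts the construction of Strătilă and Voiculescu [SV] to non-self-adjoint algebras.

**Section 2 is the complete proof of the main theorem.** Sections 3 and 4 treat the companion results: closed limits and the converses.

Theorem 3.2 of [HP] is worded for "any two regular masas", but its proof takes both masas from $\mathcal F$-systems, as we do. Section 5 shows that the statement is false without that convention. The same example answers negatively Power's question whether two standard masas are always conjugate by *some* automorphism. That question is stated as open in [HP, §1], and I know of no earlier answer.

## 2. Proof of the main theorem

Call an isomorphism $\Phi:A\to B$ *regular* if each induced map $A_n\to B$ comes from a regular map $A_n\to B_m$, and likewise for $\Phi^{-1}$.

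In statements that do not mention $\mathcal F$, we may assume that systems are *chains*, meaning that the connecting maps are inclusions. Indeed, the image of $A_n$ in $A$ is a direct summand of $A_n$, and the projection onto a summand and its inclusion are both standard. So passing to images preserves standard masas and does not affect the regularity of $\Phi$.

**Lemma 2.** *Let $X\subseteq Y$ be digraph algebras. Suppose the inclusion is standard both for $C,D$ and for $C,\tilde D$. Then some unitary of $\Delta(Y)$ commutes with $X$ and conjugates $D$ onto $\tilde D$.*

*Proof.* Put $R=\Delta(Y)\cap C^*(X)'$ and $M=D\cap R$. For $d\in D$, the element $m_j=\sum_i e_{ij}de_{ji}$ lies in $D$ and commutes with all the matrix units, so it lies in $M$. Also $(1-1_X)d\in M$, and
$$d=(1-1_X)d+\sum_j e_{jj}m_j .$$
Thus $C$ and $M$ generate $D$. An element of $R$ that commutes with $M$ therefore commutes with $D$, and so lies in $M$. Hence $M$ is a masa of the finite-dimensional C\*-algebra $R$.

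The same holds for $\tilde M=\tilde D\cap R$. A unitary of $R$ conjugating $M$ onto $\tilde M$ fixes $C$, so it conjugates $D$ onto $\tilde D$. ∎

**Lemma 3.** *Two standard masas $\bigcup C_n$ and $\bigcup D_n$ of one chain $(A_n)$ are conjugate by a locally inner automorphism.*

*Proof.* We extend unitaries of $\Delta(A_n)$ by adding $1-1_{A_n}$. Suppose $u_n\in\Delta(A_n)$ conjugates $C_n$ onto $D_n$, as we can arrange for $n=1$. The inclusion $A_n\subseteq A_{n+1}$ is then standard both for $D_n,\,u_nC_{n+1}u_n^*$ and for $D_n,\,D_{n+1}$. Let $v$ be the unitary given by Lemma 2 and put $u_{n+1}=vu_n$. Since $v$ commutes with $A_n$, the automorphisms $\operatorname{Ad}u_n$ of $A_n$ extend one another. Their union is the required automorphism. ∎

**Proposition 4.** *Let $C,D$ be standard masas of two systems, and let $\Phi:A\to B$ be a regular isomorphism. Then $\gamma\Phi(C)=D$ for some locally inner $\gamma$.*

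*Proof.* Identify $A$ with $B$ by $\Phi$. Regularity gives a chain of regular inclusions
$$A_{n_1}\subseteq B_{m_1}\subseteq A_{n_2}\subseteq B_{m_2}\subseteq\cdots$$
with union $B$. Let $G$ be any standard masa of this chain. Then $C$ and $G$ are standard masas of $(A_{n_k})$, while $G$ and $D$ are standard masas of $(B_{m_k})$. Apply Lemma 3 twice. ∎

*Proof of Theorem 1(a).* Functoriality, applied to a ladder inducing $\Phi$, shows that $\Phi$ is regular. Apply Proposition 4. ∎

## 3. Closed limits

A class of digraph algebras is *stable* if, for each member $X$ and each $\varepsilon>0$, there is $\delta>0$ with the following property. For every member $Y$, each map $X\to C^*(Y)$ sending the unit ball to within $\delta$ of $Y$ is within $\varepsilon$ of a map $X\to Y$. (For systems of embeddings we need this only for embeddings.)

A ladder *approximately commutes* if the norm errors in its triangles are summable. A *subladder* is a ladder each of whose rungs is a connecting map followed by an original rung. The family $\mathcal F$ is *approximately functorial* if every approximately commuting ladder between $\mathcal F$-systems has a subladder whose rungs have distance from $\mathcal F$ tending to $0$.

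**Theorem 5** ([HP, Theorems 6.5 and 6.6]). *Let $\mathcal F$ be a family of regular maps between algebras of a stable class.*

*(a) Suppose $\mathcal F$ is approximately functorial. Let $\Phi:\overline A\to\overline B$ be an isomorphism between closed limits of $\mathcal F$-systems, and let $C,D$ be standard masas of these systems. Then there is an approximately inner automorphism $\gamma$ of $\overline B$ with $\gamma\Phi(A)=B$ and $\gamma\Phi(C)=D$.*

*(b) Suppose $\mathcal F$ is saturated and any two $\mathcal F$-masas of any closed limit are conjugate by an approximately inner automorphism. Then $\mathcal F$ is approximately functorial.*

We reduce (a) to Proposition 4, using the following notation. Fix matrix units for a digraph algebra $X$, indexed by a set of size $N$. In each simple summand of $C^*(X)$ choose a base index $o$, and put $v_i=e_{io}$ for the indices $i$ of that summand.

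Let $Z(Y)$ be the set of minimal central projections of $\Delta(Y)$. Since $\Delta(Y)$ contains a masa of $C^*(Y)$, we have $\Delta(Y)=\sum_{z\in Z(Y)}zC^*(Y)z$. For a map $\phi:X\to Y$ put
$$p_\phi(i,z)=\phi(v_i)^*z\,\phi(v_i).$$
As $z$ runs over $Z(Y)$, these are projections with sum $\phi(e_{oo})$. If $\phi$ is regular they all commute, because they lie in any masa for which $\phi$ is standard.

The next lemma is [HP, Lemma 6.1]. We use a variant of the "test products" of that paper, which lets us write down the unitary directly.

**Lemma 6.** *Regular maps $\phi,\psi:X\to Y$ with $\|\phi-\psi\|<c(X):=1/(2N^2)$ are conjugate by a unitary of $\Delta(Y)$.*

*Proof.* For each function $\tau$ from the index set of one simple summand to $Z(Y)$, put $P_\phi(\tau)=\prod_i p_\phi(i,\tau(i))$. These are orthogonal projections with sum $\sum_o\phi(e_{oo})$.

Each $v_i$ is a product of at most $N$ matrix units from $X\cup X^*$. Hence
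$$\|P_\phi(\tau)-P_\psi(\tau)\|\le 2N^2\|\phi-\psi\|<1,$$
so there is a partial isometry $w_\tau\in C^*(Y)$ from $P_\phi(\tau)$ to $P_\psi(\tau)$. Put
$$u=\sum_\tau\ \sum_{i\in\operatorname{dom}\tau}\psi(v_i)\,w_\tau\,\phi(v_i)^*.$$
Then $u^*u=\phi(1)$, $uu^*=\psi(1)$ and $u\phi(e_{ij})=\psi(e_{ij})u$. The $(\tau,i)$ term lies in $\tau(i)C^*(Y)\tau(i)$, so $u\in\Delta(Y)$. Extend $u$ to a unitary of $\Delta(Y)$. ∎

Call an isomorphism $\Phi:\overline A\to\overline B$ *approximately regular* if each induced map $A_n\to\overline B$ is a norm limit of maps coming from regular maps $A_n\to B_m$, with $m$ varying, and likewise for $\Phi^{-1}$. This property is also unaffected by passing to chains.

**Proposition 7.** *Let $C,D$ be standard masas of two systems, and let $\Phi:\overline A\to\overline B$ be approximately regular. Then $\gamma\Phi(A)=B$ and $\gamma\Phi(C)=D$ for some approximately inner $\gamma$.*

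*Proof.* Identify $\overline A$ with $\overline B$ by $\Phi$. Choose ever later stages $X_1,X_2,\dots$, alternately from $(A_n)$ and $(B_m)$, and regular maps $\rho_j:X_j\to X_{j+1}$ within $\varepsilon_j$ of the inclusion $X_j\subseteq\overline B$. Here $\varepsilon_j$ is chosen after $X_j$, so that $\varepsilon_j\downarrow0$ and $2\varepsilon_j<c(X_j)$.

By Lemma 6, $\rho_{j+1}\rho_j$ is inner conjugate to the inclusion $X_j\subseteq X_{j+2}$. This remains true when $\rho_j$ is replaced by an inner conjugate. So we can successively choose unitaries $u_j\in\Delta(X_{j+1})$ such that the maps $\operatorname{Ad}u_j\circ\rho_j$ form a commuting ladder.

This ladder induces a regular isomorphism $\Theta:A\to B$. For odd $j$, it is within $\varepsilon_j$ of $\operatorname{Ad}u_j$ on $X_j$. Hence it extends to an approximately inner automorphism of $\overline B$. Apply Proposition 4 to $\Theta$. ∎

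*Proof of Theorem 5(a).* We first recall why $\Phi$ is induced by an approximately commuting ladder. By the Glimm–Bratteli perturbation lemma, a \*-homomorphism from a finite-dimensional C\*-algebra into an AF limit is a norm limit of \*-homomorphisms into the finite stages [D, Chapter III]. At late stages, such approximants to $\Phi$ on $C^*(A_n)$ nearly map $A_n$ into $B_m$. Stability corrects them to maps $A_n\to B_m$. Do this alternately for $\Phi$ and $\Phi^{-1}$, with summable errors.

The distances of the rungs from the corresponding restrictions of $\Phi$ or $\Phi^{-1}$ tend to $0$, and the same holds for any subladder. Approximate functoriality therefore makes $\Phi$ approximately regular. Apply Proposition 7. ∎

## 4. The converses

For locally inner automorphisms the algebraic converse is immediate, as the proof of Proposition 9(a) shows. The following lemma is needed only to allow pointwise norm limits.

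**Lemma 8.** *Let $(B_m)$ be a chain. If $\phi:X\to B_1$ is a norm limit of regular maps $X\to B_m$, with $m$ varying, then $\phi:X\to B_m$ is regular for some $m$.*

*Proof.* Fix a standard masa $\bigcup D_m$. Consider a commutator $k=[p_\phi(i,z),p_\phi(j,z')]$ with $z,z'\in Z(B_m)$. By the proof of Lemma 2, $D_m$ is generated by $D_1$ and $M=D_m\cap C^*(B_1)'$. So for each atom $q\le 1_{B_1}$ of $M$ there are projections $y,y'\in D_1$ with $qz=qy$ and $qz'=qy'$. Then $qk=qx$, where
$$x=[p_\phi(i,y),p_\phi(j,y')]\in C^*(B_1).$$
Thus $\|qk\|$ is zero or a singular value of $x$. There are only finitely many possible $x$. Hence there is $\delta>0$, independent of $m$, such that $k=0$ or $\|k\|\ge\delta$.

The corresponding commutators vanish for regular maps. Approximating $\phi$ closely enough, we obtain $m$ for which all the $p_\phi(i,z)$ with $z\in Z(B_m)$ commute. Split each $\phi(e_{oo})$ into rank-one projections $r$ commuting with them. Each $\phi(v_i)r\phi(v_i)^*$ lies under a single $z$, and hence in $\Delta(B_m)$. The map $\phi$ is standard for any masa containing these projections. ∎

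For closed limits we use two standard facts [P1, Theorem 4.7 and Lemma 5.5]. Let $\overline D$ be a standard masa of an AF C\*-algebra, with matrix units chosen so that each is a sum of matrix units of the next stage.

1. Every closed $\overline D$-bimodule in the algebra is the closed span of the matrix units it contains.
2. Every partial isometry normalising $\overline D$ has the form $dw$, where $d$ is a unitary in the unitisation of $\overline D$ and $w$ is a normalising finite sum of matrix units.

**Proposition 9.** *Let $C,D$ be standard masas of two systems.*

*(a) If $\Phi:A\to B$ is an isomorphism and $\gamma\Phi(C)=D$ for an approximately inner automorphism $\gamma$ of $B$, then $\Phi$ is regular.*

*(b) If $\Phi:\overline A\to\overline B$ is an isomorphism and $\gamma\Phi(\overline C)=\overline D$ for an approximately inner automorphism $\gamma$ of $\overline B$, then $\Phi$ is approximately regular.*

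*Proof.* The hypotheses pass to $\Phi^{-1}$, so it suffices to treat $\Phi|_{A_n}$. Put $\Psi=\gamma\Phi$.

(a) Choose $m$ with $\Psi(A_n)\subseteq B_m$. The matrix units of $C^*(A_n)$ normalise $C$, so their images normalise $D\cap C^*(B_m)=D_m$. Thus $\Psi:A_n\to B_m$ is regular. If $\gamma$ is locally inner, then $\Phi|_{A_n}$ is an inner conjugate of this map, and we are done. In general it is a limit of such conjugates, and Lemma 8 applies to a tail of $(B_m)$.

(b) A matrix unit in $\overline B$ lies in $B$. Indeed, it is at distance less than $1$ from some late $B_m$, and compressing by atoms of $D_m$ shows that all its constituents lie in $B_m$. Consequently $\overline B\cap C^*(B_m)\subseteq B$. By fact 1, $\bigcup\Delta(B_m)$ is also dense in $\Delta(\overline B)$.

Take $X=A_n$ and write $\Psi(v_i)=d_iw_i$ as in fact 2. The unitary $d=1+\sum_i(d_i-1)\Psi(e_{ii})$ satisfies $d^*\Psi(e_{ij})d=w_iw_j^*$. So $\operatorname{Ad}d^*\circ\Psi$ restricts to a standard map $\rho:A_n\to B_m$ for large $m$. Now $\Phi|_{A_n}$ is a limit of maps $\operatorname{Ad}u\circ\rho$. By density we may take each $u$ in some $\Delta(B_l)+\mathbb C1$, and then these maps are regular. ∎

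*Proof of Theorems 1(b) and 5(b).* Let a commuting ladder between $\mathcal F$-systems induce $\Phi$. Both $\Phi(C)$ and $D$ are $\mathcal F$-masas of $B$, so $\Phi$ is regular by the hypothesis and Proposition 9(a). Each rung therefore agrees with a regular map in the limit, and hence at a finite stage. So all sufficiently long odd strings starting with that rung have regular composites. These lie in $\mathcal F$ by saturation.

For an approximately commuting ladder, Proposition 9(b) shows in the same way that $\Phi$ is approximately regular. Fix $n$. The composites $A_n\to A_{n_l}\to B_{m_l}$ converge to the map induced by $\Phi$ as $l\to\infty$. So their distances from the regular maps $A_n\to B_{m_l}$, which lie in $\mathcal F$, tend to $0$. The same holds in the other direction. Choosing such composites alternately gives the required subladder. ∎

## 5. Both masas must come from the family

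**Theorem 10.** *There are a functorial family $\mathcal F$ of regular embeddings, an algebraic limit $E$ with an $\mathcal F$-masa $C$, and a standard masa $D$ of another system for $E$, such that no automorphism of $E$ carries $C$ onto $D$. Moreover, no automorphism of $\overline E$ carries $\overline C$ onto $\overline D$.*

The idea of using irregular maps with regular composites comes from [DP] and [P2, §11]. We combine it with the Mermin–Peres square [M, Pe], following its use for quantum isomorphic graphs in [AMR, MRV] and especially [RS].

**Construction.** Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $t_v$ be the entry in cell $v$ of the array
$$\begin{matrix}\sigma_1\otimes1&1\otimes\sigma_1&\sigma_1\otimes\sigma_1\\ 1\otimes\sigma_3&\sigma_3\otimes1&\sigma_3\otimes\sigma_3\\ \sigma_1\otimes\sigma_3&\sigma_3\otimes\sigma_1&\sigma_2\otimes\sigma_2.\end{matrix}$$
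Any two entries commute or anticommute, and some anticommute. The entries on a *line* (a row or column) commute and have product $\pm1$. Also $\operatorname{tr}t_v=0$, and $\operatorname{tr}t_ut_v=0$ for $u\ne v$.

Let $x,y$ range over the nine cells, regarded as singletons, and the six lines. Take $K=\bigoplus_xK_x$, where the numbers $\dim K_x$ are distinct powers of $5$. For $n\ge1$ put $H_n=(\mathbb C^4)^{\otimes n}$ and
$$S_{x,n}=C^*(t_v^{\otimes n}:v\in x),\qquad E_n=\sum_{x\subseteq y}\mathcal B(K_y,K_x)\otimes S_{x,n}'.$$
Let $f_x$ denote the projection onto $K_x\otimes H_n$, for any $n$.

The algebras $S_{x,n}$ are abelian and increase with $x$, so $E_n$ is a digraph algebra. The incidence graph of cells and lines is connected, and $S_{u,n}\cap S_{v,n}=\mathbb C1$ for distinct cells. Hence $C^*(E_n)=\mathcal B(K\otimes H_n)$. Embed $E_n$ in $E_{n+1}$ by $a\mapsto a\otimes1$, and put $E=\bigcup E_n$.

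After a unitary identification, any unital map $E_m\to E_n$ has the form $a\mapsto a\otimes1_L$. It is regular exactly when $L$ has an orthonormal basis whose rank-one projections $p$ satisfy $1\otimes p\in E_n$.

**Step 1. The inclusion $E_m\subseteq E_n$ is regular exactly when $n-m$ is even.** Here $1\otimes p\in E_n$ means that $p$ commutes with every $t_v^{\otimes(n-m)}$. These operators are simultaneously diagonalisable exactly when $n-m$ is even.

Let $C$ be a standard masa of the even chain and $D$ one of the odd chain. Let $\mathcal F$ consist of all maps $\phi:E_m\to E_n$, with $m,n$ even, such that $\phi(f_x)=f_x$ for every $x$.

**Step 2. Every $\phi\in\mathcal F$ is regular.** Identify $K\otimes H_n$ with $K\otimes H_m\otimes L$ so that $\phi(a)=a\otimes1$. Let $s_v$ be the operator corresponding to $1_K\otimes t_v^{\otimes n}$. For $x\subseteq y$, an operator $b=f_xbf_y$ lies in $E_n$ exactly when it commutes with $s_v$ for all $v\in x$.

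Applying this to $\phi(f_vE_mf_v)$ gives $f_vs_v=1_{K_v}\otimes r_v$ with $r_v\in S_{v,m}\otimes\mathcal B(L)$. Applying it to $\mathcal B(K_\ell,K_v)\otimes1\otimes1$ gives $f_\ell s_v=1_{K_\ell}\otimes r_v$ for each line $\ell\ni v$. Since $n$ is even, the self-adjoint unitaries $r_v$ on any line commute and have product $1$.

Take any $2\times2$ subarray $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $(r_v)$. The entry in the remaining row and column equals both $(ab)(cd)$ and $(ac)(bd)$. So $bc=cb$, and therefore all the $r_v$ commute.

Write $r_v=e_v^+\otimes r_v^++e_v^-\otimes r_v^-$, where $e_v^\pm=(1\pm t_v^{\otimes m})/2$. These projections commute because $m$ is even. For $u\ne v$, each of the four products $e_u^\epsilon e_v^\eta$ has normalised trace $1/4$. Hence $r_u^\epsilon$ commutes with $r_v^\eta$. If $\{u,v,w\}$ is a line, then $r_w^+=r_u^+r_v^+$, so $r_w^+$ also commutes with $r_w^-$.

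Thus the operators $r_v^\pm$ have a common orthonormal eigenbasis. Its rank-one projections $p$ satisfy $1\otimes p\in E_n$, so $\phi$ is regular.

**Step 3. $\mathcal F$ is functorial.** In the limit of an $\mathcal F$-system, each $f_x$ is central in the diagonal. A rung $\alpha:E_m\to E_n$ of a commuting ladder is a restriction of an isomorphism of such limits. So $\alpha$ is unital, and $\alpha(f_x)$ is a central projection of $\Delta(E_n)$ with the same normalised trace as $f_x$.

Write $\alpha(f_x)=\sum_y1_{K_y}\otimes q_y$ with $q_y\in S_{y,n}$. Each $q_y$ has normalised trace $c_y/4$ with $c_y\in\{0,\dots,4\}$, and
$$\sum_yc_y\dim K_y=4\dim K_x.$$
Uniqueness of base-$5$ expansions gives $\alpha(f_x)=f_x$. So every rung lies in $\mathcal F$.

**Step 4. The masas are not conjugate.** Suppose an automorphism of $E$ carries $C$ onto $D$. Then $D$ is an $\mathcal F$-masa, so by Theorem 1(a) a locally inner automorphism carries $C$ onto $D$. By Proposition 9(a), the identity of $E$ is then a regular isomorphism from the even chain to the odd chain. This contradicts Step 1.

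Finally, an automorphism of $\overline E$ carrying $\overline C$ onto $\overline D$ would be approximately regular from the even chain to the odd chain, by Proposition 9(b). Proposition 7 would then give an automorphism of $E$ carrying $C$ onto $D$, which we have just excluded. ∎
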